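\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Lap}{{\mathcal L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\d}{\partial}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title[Meromorphy of local zeta functions]
{The exact region of meromorphy of local zeta functions
of $C^{\infty}$ functions}
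\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamimoto proved that the local zeta functions of a non-flat
$C^\infty$ function $f$ of two variables are meromorphic on
$\re s>-1/\mu_0(f)$, where $\mu_0(f)$ is the largest multiplicity
of a real branch of the Taylor series of $f$. We determine the exact
half-plane for every such $f$. It is $\re s>-1/\nu_0(f)$, where only
the branches broken up by flat terms are counted in $\nu_0(f)$.
In particular, Kamimoto's bound is attained for every Taylor series.
We then extend his theorem to all dimensions, and we find the largest
half-plane that is valid for all functions with a given Taylor series.
It is expressed by uniform oscillation indices at points other than
the origin. Finally, for an arbitrary $C^\infty$ function in any
dimension, we show that the line bounding the half-plane of meromorphy
is a natural boundary for generic amplitudes.
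\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real-valued $C^\infty$ function defined near the origin
of $\R^n$, and let $\varphi$ be a $C^\infty$ amplitude with small
compact support. Our subject is the {\it local zeta function}
\begin{equation}\label{zeta}
Z(f,\varphi)(s)=\int_{\R^n}|f(x)|^s\varphi(x)\,dx .
\end{equation}
It is holomorphic for $\re s>0$, and we ask how far to the left it
can be continued as a meromorphic function.

For real analytic $f$ there is no obstruction, by the theorem of
Bernstein and Gel'fand \cite{BeG69} and Atiyah \cite{Ati70}.
The $C^\infty$ case is different. Generalizing an example of
Greenblatt \cite{Gre06}, Kamimoto and Nose \cite{KaN19} found flat
perturbations of monomials in two variables for which \eqref{zeta} has
a singularity that is not a pole. Nose \cite{Nos22} gave further
examples. In the positive direction, after the model cases in
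\cite{KaN20}, Kamimoto \cite{Kam24} constructed an ``almost''
resolution of singularities for non-flat functions of two variables.
He deduced that \eqref{zeta} is meromorphic on $\re s>-1/\mu_0(f)$,
where $\mu_0(f)$ is the largest multiplicity of a real formal branch.
To our knowledge this is the strongest general result so far.
It leaves four questions, all raised in \cite{Kam24}. What is the exact
half-plane for a given $f$? Is the bound attained for every Taylor
series? Can the bounding line be a natural boundary? What happens in
more variables?

Our answers are as follows. In two variables the exact half-plane is
$\re s>-1/\nu_0(f)$, where $\nu_0(f)$ is the largest multiplicity of
a real formal half-branch along which $f$ itself does not vanish to the
full order (Theorem~\ref{thm2}). It follows that the second question has
an affirmative answer (Corollary~\ref{cor}). In every dimension the
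bound $1/\mu_0(f)$ remains true, and we replace it by an exponent
$\beta_0(f)$ which is attained for every Taylor series
(Theorem~\ref{thmn}). For every $C^\infty$ function in every dimension,
flat or not, the bounding line is a natural boundary for generic
amplitudes (Theorem~\ref{thmnb}).

We do not resolve the singularities of $f$. To cross the origin we use
Bernstein's functional equation \cite{Ber72} for the Taylor series, and
we remove the flat error by the two-constants theorem. In two variables
we use a form of Kamimoto's almost normal crossings, together with the
van der Corput-type lemma used in \cite{Gre06}, \cite{KaN20},
\cite{Kam24}. The other proofs replace $f$ by its Taylor polynomials
on very small cubes and apply the theory of constructible functions of
Lion, Rolin, Comte, Cluckers and Miller. Lemma~\ref{gap} is modelled
on the classical proofs of Fabry's gap theorem. The last step of
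Proposition~\ref{converse} is a variant of the stationary set method of
Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}.

The plan of the paper is this. Section~2 contains the definitions and
the statements, and Section~3 collects the tools. Section~4 treats
natural boundaries. Section~5 gives a criterion for continuation across
the origin, which is applied to two variables in Section~6.
Sections~7 and~8 deal with arbitrary dimension. Section~9 compares the
results with earlier work.

\vspace{.5em}
{\it Notation and symbols.}
\begin{itemize}
\item $H_\rho=\{s\in\C:\re s>-\rho\}$, $\Z_+=\{0,1,\dots\}$, and
$1/0=\infty$.
\item $\|\cdot\|_k$ is the $C^k$ norm. For a closed ball $B$, $\D(B)$
is the Fr\'echet space of real-valued $C^\infty$ functions on $\R^n$
supported in $B$. A set is {\it residual} if its complement is meagre.
\item $\overline f$ is the Taylor series of $f$ at the origin, and $f$
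is {\it flat} if $\overline f=0$. We write $[f]$ for the set of real
$C^\infty$ germs with Taylor series $\overline f$.
\item $Z_\pm(f,\varphi)$ is the part of \eqref{zeta} over
$\{\pm f>0\}$, so that $Z=Z_++Z_-$.
\item $\Lap V(s)=\int_0^\infty V(u)e^{-su}du$ and
$\widehat\psi(\xi)=\int\psi(x)e^{-ix\cdot\xi}dx$.
\end{itemize}

\section{Description of the problems and the main results}

\subsection{Meromorphic extension problem}
For a closed ball $B$ in the domain of $f$, put
\[
\m(f,B)=\sup\{\rho\ge0: Z(f,\varphi)\text{ is meromorphic on }
H_\rho\text{ for all }\varphi\in\D(B)\}.
\]
Letting $B$ run over the balls centered at the origin, put
\[
\m_0(f)=\sup_B\m(f,B),\qquad
\check\m_0(f)=\inf_{g\in[f]}\m_0(g).
\]
Problem~2.1 of \cite{Kam24} asks for a description of $\m_0(f)$.
Problem~14.1 there asks whether $\check\m_0(f)=1/\mu_0(f)$ when $n=2$
and $\mu_0(f)\ge2$.

Except in Theorem~\ref{thmnb} and Sections~3 and~4, we assume that
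$f$ is non-flat and $f(0)=0$.

\subsection{The quantities $\mu_0(f)$ and $\nu_0(f)$}
In any dimension, let $\mu_0(f)$ be the least $m\in\Z_+$ such that,
for some $L$,
\begin{equation}\label{mu}
\sum_{|\alpha|\le m}|\d^\alpha f(x)|\ge|x|^L
\quad\text{near the origin.}
\end{equation}
This number is finite and depends only on $\overline f$.

Now let $n=2$. After a linear change of coordinates, $f(0,y)$ is
non-flat. By the Newton--Puiseux theorem there is $N\in\N$ such that,
for each sign $\epsilon=\pm1$,
\begin{equation}\label{puiseux}
\overline f(\epsilon t^N,y)=\overline u(t,y)
\prod_j\bigl(y-\overline\phi_j(t)\bigr)^{m_j}.
\end{equation}
Here $\overline u$ is a unit and the $\overline\phi_j\in t\C[[t]]$ are
distinct; these data depend on $\epsilon$. A pair
$(\epsilon,\overline\phi_j)$ with $\overline\phi_j\in\R[[t]]$ is a
{\it real half-branch} of {\it multiplicity} $m_j$. We shall see in
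Section~6.1 that $\mu_0(f)$ is the largest such multiplicity, or $0$
if there is no real half-branch. So $\mu_0(f)$ is the invariant of
\cite[Sections 2.4 and 8.2]{Kam24}.

\begin{theorem}[\cite{Kam24}]\label{kam}
Let $n=2$. Then $\m_0(f)\ge1/\mu_0(f)$, and $\m_0(f)=\infty$ if
$\mu_0(f)\le1$.
\end{theorem}

The next notion depends on $f$ and not only on $\overline f$.

\begin{definition}
A real half-branch $(\epsilon,\overline\phi)$ of multiplicity $m$ is
{\it intact} if there is a real $C^\infty$ function $\phi$ with Taylor
series $\overline\phi$ such that all derivatives of $f$ of order
less than $m$ vanish at $(\epsilon t^N,\phi(t))$ for all small $t>0$.
Otherwise it is {\it broken}. Let $\nu_0(f)$ be the largest
multiplicity of a broken half-branch, or $0$ if there is none.
\end{definition}

Half-branches of multiplicity one are always intact
(Lemma~\ref{horn}). Hence $\nu_0(f)\neq1$.

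\subsection{The quantity $\beta_0(f)$}
The {\it uniform oscillation index} $\beta(f,p)$ at a point $p$ is the
supremum of the $\beta\ge0$ for which there are a neighborhood $V$ of
$p$ and constants $k,\eta,C>0$ such that
\begin{equation}\label{uoi}
\Bigl|\int e^{i\lambda(f+g)}\varphi\,dx\Bigr|
\le C|\lambda|^{-\beta}\|\varphi\|_k
\end{equation}
for all real $\lambda\ne0$, all $\varphi\in C_0^\infty(V)$, and all
real $g\in C_0^\infty(\R^n)$ with $\|g\|_k<\eta$. Up to sign, this is
the $C^\infty$ version of Arnold's notion (cf.\ \cite{AGV88}).
Only the values of $g$ on $V$ matter, so for bounded $V$ we may also
take for $g$ a polynomial of bounded degree with small coefficients.
Put
\[
\beta^*(f)=\liminf_{p\to0,\ p\ne0,\ f(p)=0}\beta(f,p),\qquad
\beta_0(f)=\inf_{g\in[f]}\beta^*(g),
\]
with $\beta^*(f)=\infty$ if the origin is an isolated zero. The index
at the origin itself does not enter.

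\subsection{Main theorems}

\begin{theorem}\label{thm2}
Let $n=2$, and let $B$ be a sufficiently small disc centered at the
origin. Then
\[
\m(f,B)=\m_0(f)=1/\nu_0(f).
\]
The poles in $H_{1/\nu_0(f)}$ of the functions $Z(f,\varphi)$,
$\varphi\in\D(B)$, lie in finitely many arithmetic progressions of
negative rational numbers. If $\nu_0(f)\ne0$, the line
$\re s=-1/\nu_0(f)$ is a natural boundary of $Z(f,\varphi)$ for all
$\varphi$ in a residual subset of $\D(B)$.
\end{theorem}

Here ``natural boundary'' means that there is no meromorphic
continuation to a neighborhood of any point of the line.

\begin{corollary}\label{cor}
Let $n=2$. The values of $\m_0$ on $[f]$ are exactly $\infty$ and the
numbers $1/m$, where $m\ge2$ is the multiplicity of a real half-branch.
In particular $\check\m_0(f)=1/\mu_0(f)$ if $\mu_0(f)\ge2$.
\end{corollary}

\begin{theorem}\label{thmn}
Let $n$ be arbitrary. Then
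\[
\m_0(f)\ \ge\ \check\m_0(f)\ =\ \beta_0(f)\ \ge\ 1/\mu_0(f),
\]
and $\beta_0(f)=\infty$ if and only if $\mu_0(f)\le1$. More precisely,
the following hold.
\begin{enumerate}
\item There is a finite union $S$ of arithmetic progressions of
negative rational numbers such that, for each $\rho<\beta_0(f)$ and
all $\varphi$ supported in a sufficiently small ball about the origin,
$Z(f,\varphi)$ is meromorphic on $H_\rho$ with poles in $S$.
\item Let $B_0$ be a closed ball centered at the origin, and let
$\mathcal X$ be the set of real $g\in C^\infty(B_0)$ with
$\overline g=\overline f$. For all $g$ in a residual subset of
$\mathcal X$ we have $\m(g,B)=\beta_0(f)$ for every smaller
concentric ball $B$.
\item If $f$ is real analytic, then $\beta_0(f)=\beta^*(f)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmnb}
Let $f$ be any real $C^\infty$ function near a closed ball
$B\subset\R^n$, and let $\rho_0=\m(f,B)$. For $\varphi\in\D(B)$, the
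poles of $Z(f,\varphi)$ in $H_{\rho_0}$ are negative rational numbers.
If $\rho_0<\infty$, the line $\re s=-\rho_0$ is a natural boundary of
$Z(f,\varphi)$ for all $\varphi$ in a residual subset of $\D(B)$.
\end{theorem}

\begin{remark}
(1) For $f=x_1^m$ with $m,n\ge2$ we have
$\beta_0(f)=1/m=1/\mu_0(f)$. For $f=\pm x_1^2\pm\dots\pm x_k^2$ with
$k<n$, stationary phase and (iii) give $\beta_0(f)=k/2$, while
$\mu_0(f)=2$. So for $n\ge3$ the bound $1/\mu_0(f)$ can be attained,
but it is not the right one in general.

(2) In Theorem~\ref{thm2} the amplitude can be taken nonnegative and
positive at the origin. Let $\varphi_0\ge0$ be positive on $B$ and
have small support, and let $\varphi_1\in\D(B)$ give a natural
boundary. For each disc centered on the line, at most one $\tau\in\R$
lets $Z(f,\varphi_0+\tau\varphi_1)$ continue to that disc. Hence all
but countably many small $\tau$ give such an amplitude.
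\end{remark}

\section{Auxiliary lemmas}

\subsection{Constructible functions}
``Subanalytic'' always means globally subanalytic. A function on a
subanalytic set is {\it constructible} if it is a polynomial in
subanalytic functions and logarithms of positive subanalytic functions.
We use the following known facts.

\smallskip
(C1) A constructible function is analytic on each cell of some finite
subanalytic cell decomposition. A constructible function of one
variable $\eta>0$ is $O(\eta^{-L})$ as $\eta\to0$, for some $L$.

(C2) Let $F(z,y)$ be constructible. The set of $z$ for which
$F(z,\cdot)$ is integrable is the zero set of a constructible function
\cite{CM13}. If $F(z,\cdot)$ is integrable for all $z$, then
$\int F(z,y)\,dy$ is constructible \cite{CLR00},
\cite[Theorem 1.3]{CM11}.

(C3) Constructible functions are definable in the o-minimal structure
$\R_{\rm an,exp}$ \cite{DM94}. Hence, if $F(z,c)$ is constructible with
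$c\in\R$, then $F(z,\cdot)$ is piecewise monotone, and the number of
pieces is bounded independently of $z$.

(C4) (Preparation theorem \cite{LR97}, in the form of
\cite[Section 2]{CM11}.) Let finitely many subanalytic functions of
$(z,h)\in\R^m\times(0,1)$ be given. There is a finite partition into
subanalytic graphs over sets in $\R^m$ and subanalytic bands whose
fibers are open intervals. On each band, either
$1/2\le h/\vartheta(z)\le2$ for some function $\vartheta$, or each
given function has the form
\begin{equation}\label{prep}
a(z)\,h^{r}\,\mathcal U\bigl(a_1(z)h^{r_1},\dots,a_N(z)h^{r_N}\bigr).
\end{equation}
Here $a,a_i$ are subanalytic, $r,r_i$ are rational, the argument of
$\mathcal U$ is bounded on the band, and $\mathcal U$ is analytic and
nonvanishing near the closure of the range of its argument.

\smallskip
To stay in this class we use {\it spline cutoffs}. These are compactly
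supported, piecewise polynomial functions $\chi\ge0$ on $\R^n$ with
$\sum_{m\in\Z^n}\chi(x-m)=1$. Products of B-splines give such
functions of class $C^k$ for every $k$.

\subsection{Three elementary lemmas}
The first is the classical two-constants theorem.

\begin{lemma}\label{two}
Let $\Omega\subset\C$ be a domain containing a closed disc $\Delta$
and a compact set $E$. There is $\theta\in(0,1)$ such that
$\sup_E|Y|\le(\sup_\Delta|Y|)^\theta(\sup_\Omega|Y|)^{1-\theta}$ for
all bounded holomorphic $Y$ on $\Omega$.
\end{lemma}

\begin{lemma}[\cite{Gre06}, {\cite[Lemma 11.4]{Kam24}}]\label{vdc}
If $g\in C^m(I)$ is real, $|g^{(m)}|\ge\eta>0$ on the interval $I$, and
$-1/m<\sigma<0$, then
$\int_I|g|^\sigma\le C(\sigma,m)\eta^\sigma|I|^{1+m\sigma}$.
\end{lemma}

\begin{lemma}\label{patch}
Let $p_j\to0$ in $\R^n\setminus\{0\}$, and let $R_j$ be polynomials of
bounded degree with coefficients $O(|p_j|^j)$. There is a flat
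$C^\infty$ function which equals $R_j(x-p_j)$ near $p_j$ for infinitely
many $j$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $|p_j|$ at least halves at each step.
Cut $R_j(x-p_j)$ off to the ball of radius $|p_j|/4$ about $p_j$, and
add. The supports are disjoint, and the $j$-th term has $C^k$ norm
$O(|p_j|^{j-k})$.
\end{proof}

\subsection{Uniform bounds on rectangles}
A {\it rectangle of depth} $\rho>0$ is a set
\[
\Omega=\{-\rho<\re s<1,\ \tau_1<\im s<\tau_2\},
\qquad 0\notin[\tau_1,\tau_2].
\]
We consider the condition that $Z(f,\varphi)$ extends holomorphically
to $\Omega$ and
\begin{equation}\label{bound}
\sup_\Omega|Z(f,\varphi)|\le M\|\varphi\|_k
\qquad\text{for all }\varphi\in\D(B).
\end{equation}

\begin{lemma}\label{baire}
Let $\rho\ge0$. Suppose that, for a non-meagre set of
$\varphi\in\D(B)$, the function $Z(f,\varphi)$ is meromorphic on
$H_\rho$ and continues meromorphically across some point of
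$\re s=-\rho$. Then \eqref{bound} holds for some $k,M\in\N$ and some
rectangle of depth greater than $\rho$ with rational vertices.
\end{lemma}

\begin{proof}
For each such $\varphi$, some non-real horizontal segment runs from
$\re s=1$ across the line, inside the domain of meromorphy, and avoids
the countably many poles. So $Z(f,\varphi)$ is holomorphic and bounded
by an integer $M'$ on a rational rectangle $\Omega$ of depth greater
than $\rho$. For fixed $(\Omega,M')$, the set of $\varphi$ with this
property is convex and symmetric, and it is closed by Montel's theorem.
One of these countably many sets has an interior point, and so it is a
neighborhood of $0$.
\end{proof}

\section{Natural boundaries}

We show that \eqref{bound} on one thin rectangle forces meromorphy on
the whole half-plane of the same depth. The reason is that the volume
of a sublevel set of a polynomial is nearly an exponential polynomial
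in the logarithm of the level, except near a bounded number of levels.
A gap theorem then applies.

\subsection{Gaps of constructible functions}

\begin{lemma}\label{struct}
Let $F(z,h)$ be constructible on $\R^m\times(0,1)$, and put
$v_z(u)=F(z,e^{-u})$. There is $K\in\N$ with the following property.
For all $A,R,\gamma>0$ there is a nonzero polynomial $b$ with rational
roots such that, whenever $T$ is large and $|z_0|\le R$, one can find
$z$ with $|z-z_0|\le e^{-AT}$ and $K$ intervals of length $\gamma T$
outside which $v_z$ is analytic and
\[
|b(\d_u)v_z(u)|\le e^{-AT}\qquad(0<u<AT).
\]
\end{lemma}

\begin{proof}
Apply (C4) to the subanalytic functions occurring in $F$. Let $d$ be a
common denominator of all exponents. Let $\Gamma(z)\ge1$ be a
subanalytic function which bounds $|a(z)|$ and $|a(z)|^{-1}$ for all the
nonzero leading coefficients in \eqref{prep}. The function
\[
\eta\mapsto\sup_{|z_0|\le R}\ \inf_{|z-z_0|\le\eta}\Gamma(z)
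\]
is finite, because the ball has a finite $\eta$-net, and it is
subanalytic. By (C1) we can therefore choose $z$ with
$|z-z_0|\le e^{-AT}$ and $\Gamma(z)\le e^{LT}$, where $L$ does not
depend on $T$ or $z_0$.

The fibers over $z$ divide $(0,AT)$ into intervals with at most $K$
endpoints in all, where $K$ depends only on $F$. Remove intervals of
length $\gamma T$ centered at these endpoints. Let $I$ be an interval
of the division which is not entirely removed. As $T$ is large,
\eqref{prep} holds on $I$. Let $I'$ be $I$ shortened at both ends by a
large constant $T_0$. The arguments $a_i(z)e^{-r_iu}$ are bounded on
$I$, so those with $r_i\ne0$ are $O(e^{-T_0/d})$ on the complex strip
$\re u\in I'$. On this strip the argument of each $\mathcal U$
therefore stays in a small complex ball about a point of its real
range. By compactness, for $T_0$ large enough, $\mathcal U$ and
$\log|\mathcal U|$ extend to such balls as uniformly bounded
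holomorphic functions. Hence
\[
v_z(u)=\sum_{l=0}^{l_0}u^lY_l(u),\qquad
Y_l(u)=\sum_{j\in\Z}c_{lj}e^{ju/d},
\]
where $Y_l$ is holomorphic, $2\pi id$-periodic and bounded by $e^{L'T}$
on the strip. Here $l_0$ depends only on $F$, and $L'$ only on $F,A,R$.
At the points of $I$ which were not removed, Cauchy's estimate gives
$|c_{lj}|e^{ju/d}\le e^{L'T-|j|\gamma T/(4d)}$. Take
\[
b(s)=\prod_{|j|\le j_0}(s-j/d)^{l_0+1},\qquad j_0\gamma/(4d)>L'+A .
\]
Then $b(\d_u)$ annihilates the terms with $|j|\le j_0$, and the other
terms contribute at most $e^{-AT}$ for large $T$.
\end{proof}

\subsection{A Fabry-type lemma}

\begin{lemma}\label{gap}
Let $\Omega$ be a rectangle of depth $\rho$, and let $E\subset H_\rho$
be compact. There are $A,c>0$ such that for each $K\in\N$ there is
$\gamma>0$ for which the following holds for all large $T$. Let $V$ be
measurable on $(0,\infty)$ with $|V|\le1$. Suppose that $\Lap V$
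extends holomorphically to $\Omega$ with $|\Lap V|\le1$ there, and that
$|V|\le e^{-A^2T}$ on $(0,AT)$ outside $K$ intervals of length
$\gamma T$. Then
\[
\Bigl|\int_0^\infty V(u)e^{-su-(u-T)^2/T}du\Bigr|\le e^{-cT}
\qquad(s\in E).
\]
\end{lemma}

\begin{proof}
{\it Choice of $c$ and $A$.}
Take $s_0\in\Omega$ with $\re s_0<\min_E\re s$. Take a domain $\Omega'$
which contains $s_0$ and a closed disc $\Delta\subset\{\re s>1/2\}$, and
whose $\eta$-neighborhood lies in $\Omega$ for some $\eta>0$. Let
$\theta$ be given by Lemma~\ref{two} for $\Omega',\Delta,\{s_0\}$. For
$s\in E$ put
\[
X(u)=\exp\bigl(-(s-s_0)u-(u-T)^2/T\bigr).
\]
The function $w\re(s-s_0)+(w-1)^2$ has a positive lower bound for
$w\ge0$ and $s\in E$. So there are $c,\kappa\in(0,1)$ such that
$|X|\le e^{-3cT}$ on the complex $\kappa T$-neighborhood of
$[0,\infty)$. Also $\int_0^\infty e^{\rho u-(u-T)^2/T}du\le e^{C_0T}$
for large $T$, with $C_0=C_0(\rho)>0$. Fix $A\ge\rho+2$ so large that
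$\theta A/4\ge C_0+2$ and
\begin{equation}\label{tail}
\int_{AT}^\infty e^{\rho u-(u-T)^2/T}du\le e^{-2T}.
\end{equation}

{\it Interpolation.}
Fix $\varepsilon>0$ with $\varepsilon\le\min(\eta/2,1/8)$ and
$(7A/\kappa)^\varepsilon\le e^{c/2}$. Put
$d=\lfloor\varepsilon T/K\rfloor$. Choose $u_1,\dots,u_K\in[0,AT]$ such
that every exceptional point of $(0,AT)$ is within $\gamma T$ of one of
them. Put $\Lambda(u)=\prod_i(u-u_i)^d$. Let $\Pi$ be the polynomial of
degree less than $Kd$ which interpolates $X$ at the zeros of $\Lambda$,
with multiplicities. Hermite's formula reads
\[
X(u)-\Pi(u)=\frac{\Lambda(u)}{2\pi i}
\oint\frac{X(\zeta)\,d\zeta}{\Lambda(\zeta)(\zeta-u)},
\]
where we integrate over the boundary of the $\kappa T$-neighborhood of
$[0,AT]$. Thus
\[
|X-\Pi|\le Ce^{-3cT}(A/\kappa)^{Kd}\quad\text{on }[0,AT],
\]
and at exceptional points this bound gains a factor $\gamma^d$. Choose
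$\gamma$ so small that $\gamma^d\le e^{-A^2T}$ for large $T$. Then
\begin{equation}\label{approx}
|(X-\Pi)V|\le Ce^{-A^2T}\quad\text{on }(0,AT).
\end{equation}
By the Bernstein--Walsh inequality,
$|\Pi(u)|\le7^{Kd}\sup_{[0,AT]}|\Pi|$ for complex $|u|\le AT$. Hence,
for large $T$,
\begin{equation}\label{coef}
\Pi(u)=\sum_{j<Kd}\pi_j\Bigl(\frac u{AT}\Bigr)^j,
\qquad|\pi_j|\le e^{-2cT}.
\end{equation}

{\it Comparison.}
For $w\in\Omega'$ put
\[
Y(w)=\Pi(-\d_w)\Lap V(w),\qquad
Y_1(w)=\int_0^{AT}X(u)V(u)e^{-wu}du .
\]
Cauchy's estimate gives
$|\d_w^j\Lap V|\le j!\,\eta^{-j}\le(T/2)^j$ for $j\le\varepsilon T$. So
$|Y|\le2e^{-2cT}$ on $\Omega'$, by \eqref{coef}. Also
$|Y_1|\le e^{C_0T}$ on $\Omega'$. On $\Delta$ we have
$Y(w)=\int_0^\infty\Pi(u)V(u)e^{-wu}du$, and \eqref{coef} gives
$|\Pi(u)|\le Te^{u/8}$ for $u\ge AT$. Together with \eqref{approx} this
shows that $|Y-Y_1|\le e^{-AT/4}$ on $\Delta$. By Lemma~\ref{two},
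\[
|Y(s_0)-Y_1(s_0)|\le2e^{(C_0-\theta A/4)T}\le2e^{-2T}.
\]
By \eqref{tail}, the integral in the statement differs from $Y_1(s_0)$
by at most $e^{-2T}$. It is therefore at most
$2e^{-2cT}+3e^{-2T}\le e^{-cT}$ in modulus.
\end{proof}

\subsection{From a rectangle to a half-plane}

\begin{proposition}\label{half}
If \eqref{bound} holds on a rectangle of depth $\rho$, then
$Z(f,\varphi)$ is meromorphic on $H_\rho$ with rational poles, for
every $\varphi\in\D(B)$.
\end{proposition}

\begin{proof}
We may assume that $|f|\le1$ near $B$ and that $k\ge1$. Fix $\varphi$.
Let $E\subset H_\rho$ be any compact convex set whose interior meets
$H_0$, and let $A,c$ be as in Lemma~\ref{gap}. Put
\[
\varepsilon=\frac c{2(n+k)},\qquad\delta=e^{-\varepsilon T},\qquad
A_1=A^2+A+1,
\]
and fix an integer $D\ge A_1/\varepsilon$. Let $\chi$ be a spline cutoff
of class $C^k$. For $z=(P,Q)$, a pair of polynomials of degree at most
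$D$, put
\[
F(z,h)=\int_{|P(y)|>h}Q(y)\chi(y)\,dy .
\]
This function is constructible by (C2). Let $K$ be its constant in
Lemma~\ref{struct}, and let $\gamma$ be given by Lemma~\ref{gap} for
$K+1$. The pairs $z_0$ of Taylor polynomials in $y$ of $f(p+\delta y)$
and $\varphi(p+\delta y)$, for $p$ near $B$, stay in a ball
$|z_0|\le R$. Let $b$ be given by Lemma~\ref{struct} for
$A_1,R,\gamma/2$. Choose $\omega_0\in C_0^\infty((0,1))$ such that
$\Lap\omega_0$ has no zero on $E$; a narrow nonnegative bump will do.
Put $\omega=b(\d)\omega_0$. Apart from $\delta$, none of these choices
depends on $T$.

For $p\in\delta\Z^n$ put $\varphi_p=\varphi\cdot\chi((\cdot-p)/\delta)$
and
\[
V_p(u)=\int\omega(u+\log|f(x)|)\,\varphi_p(x)\,dx .
\]
Only $O(\delta^{-n})$ of these functions are nonzero, and
$\Lap V_p=b\cdot\Lap\omega_0\cdot Z(f,\varphi_p)$. The estimate
\eqref{bound} extends to $\varphi_p$ by mollifying $\chi$. Hence
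$|V_p|\le C$, and $|\Lap V_p|\le C\delta^{-k}$ on $\Omega$.

Let $z=(P,Q)$ be given by Lemma~\ref{struct} for the pair $z_0$ at $p$.
On the support of $\chi$, the functions $f(p+\delta y)$ and
$\varphi(p+\delta y)$ differ from $P$ and $Q$ by $O(e^{-A_1T})$. The
function $t\mapsto\omega(u+\log|t|)$ has Lipschitz constant $O(e^u)$.
So for $1<u<AT$,
\begin{align*}
\delta^{-n}V_p(u)
&=\int\omega(u+\log|P|)\,Q\chi\,dy+O(e^{(A-A_1)T})\\
&=\int_0^1\omega'(t)\,v_z(u-t)\,dt+O(e^{(A-A_1)T}).
\end{align*}
If $[u-1,u]$ avoids the exceptional intervals, the last integral equals
$\int_0^1\omega_0'(t)(b(\d)v_z)(u-t)\,dt=O(e^{-A_1T})$. Thus, for large
$T$, $|V_p|\le e^{-A^2T}$ on $(0,AT)$ outside $K+1$ intervals of length
$\gamma T$.

Apply Lemma~\ref{gap} to $V_p/(C\delta^{-k})$ and sum over $p$. The sum
$V=\sum_pV_p$ does not depend on $T$, and for large $T$
\[
I_T(s):=\int_0^\infty V(u)e^{-su-(u-T)^2/T}du
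=O(\delta^{-n-k}e^{-cT})=O(e^{-cT/2})
\]
uniformly on $E$. Each $I_T$ is entire, and $I_T$ is uniformly bounded
on $E$ when $T$ is bounded. Since
$\int_0^\infty(\pi T)^{-1/2}e^{-(u-T)^2/T}dT=1$ for $u\ge0$, we have
\[
b(s)\,\Lap\omega_0(s)\,Z(f,\varphi)(s)=\Lap V(s)
=\int_0^\infty(\pi T)^{-1/2}I_T(s)\,dT\qquad(\re s>0).
\]
The right side is holomorphic in the interior of $E$. So $Z(f,\varphi)$
is meromorphic there, with poles among the roots of $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmnb}}
For $0\le\rho<\rho_0$, Lemma~\ref{baire} applies with all of $\D(B)$.
By Proposition~\ref{half} the poles in $H_\rho$ are rational. They are
negative, since $Z(f,\varphi)(s)$ is holomorphic on $H_0$ and bounded as
$s\to+0$. Suppose that $\rho_0<\infty$ and that the amplitudes without
a natural boundary form a non-meagre set. Then Lemma~\ref{baire} and
Proposition~\ref{half} give $\m(f,B)>\rho_0$, a contradiction. \qed

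\section{Analytic continuation across the origin}

Put $A_r=\{x:r/2<|x|<2r\}$.

\begin{definition}\label{temp}
We call $f$ {\it tempered of depth} $\rho$ if there are a nonzero
polynomial $e(s)$ and constants $r_0,k,L>0$ with the following property.
For $0<r<r_0$ and $\varphi\in C_0^\infty(A_r)$, the functions
$e(s)Z_\pm(f,\varphi)(s)$ extend holomorphically to $H_\rho$, and on
each compact $E\subset H_\rho$
\[
|e(s)Z_\pm(f,\varphi)(s)|\le C_E\,r^{-L}\|\varphi\|_k .
\]
\end{definition}

Bernstein's functional equation holds for nonzero formal power series
(Bj\"ork \cite[Chapter 3]{Bjo79}; see also \cite{MN91}). That is, there
are a nonzero polynomial $b_f(s)$ and a differential operator
$\overline P(s)$ with coefficients in $\C[[x]][s]$ such that, formally,
\begin{equation}\label{bs}
\overline P(s)\,\overline f^{\,s+1}=b_f(s)\,\overline f^{\,s}.
\end{equation}

\begin{proposition}\label{origin}
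Let $f$ be tempered of depth $\rho$, and let $\varphi$ be supported in
$|x|<r_0/2$. Then $Z_\pm(f,\varphi)$ is meromorphic on $H_\rho$. Its
poles have the form $s_0-j$, where $j\in\Z_+$ and $s_0$ is a root of
$e\,b_f$.
\end{proposition}

\begin{proof}
By Borel's theorem, lift $\overline P(s)$ to an operator $P(s)$ with
$C^\infty$ coefficients, polynomial in $s$. Let $d\ge1$ bound its order.
By \eqref{bs}, on $\{\pm f>0\}$ we have
\[
P(s)|f|^{s+1}=\pm b_f(s)|f|^s+R_\pm(x,s)|f|^{s+1-d},
\]
where $R_\pm$ is a polynomial in $s$ with flat coefficients. For
$\re s>d$ the function $|f|^{s+1}1_{\{\pm f>0\}}$ is of class $C^d$.
Integration by parts then gives
\begin{equation}\label{fe}
\begin{split}
Y(\varphi)(s)&:=Z_\pm(f,P(s)^*\varphi)(s+1)
\mp b_f(s)Z_\pm(f,\varphi)(s)\\
&\phantom{:}=\int_{\pm f>0}R_\pm(x,s)|f|^{s+1-d}\varphi\,dx,
\end{split}
\end{equation}
where $P(s)^*$ is the transpose. Write $\varphi=\sum_j\varphi_j$ off the
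origin by a dyadic partition of unity, with
$\varphi_j\in C_0^\infty(A_{2^{-j}})$ and $\|\varphi_j\|_l=O(2^{jl})$
for each $l$. For $\re s>d$ we have $Y(\varphi)=\sum_jY(\varphi_j)$.

By the first line of \eqref{fe}, the function
$e(s)e(s+1)Y(\varphi_j)(s)$ is holomorphic on $H_\rho$ and is
$O(2^{j(L+k+d)})$ on compact subsets. By the second line it is
$O(2^{-jl})$, for every $l$, on a disc in $\re s>d$. By
Lemma~\ref{two} it is $O(2^{-j})$ on each compact subset of $H_\rho$.
Hence $e(s)e(s+1)Y(\varphi)(s)$ is holomorphic on $H_\rho$.

Now solve the first line of \eqref{fe} for $Z_\pm(f,\varphi)(s)$. This
continues all the functions $Z_\pm(f,\varphi)$ from $H_l\cap H_\rho$ to
$H_{l+1}\cap H_\rho$, for $l=0,1,\dots$, with poles as stated.
\end{proof}

\section{The two-dimensional case}

\subsection{A normal form near the real half-branches}
The next lemma is a version of the almost normal crossings form of
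\cite[Theorem 3.2]{Kam24}. We remove the term of degree $m-1$, so that
broken half-branches can be recognized.

\begin{lemma}\label{horn}
There are $K,L\in\N$ and $t_0>0$, and for each real half-branch
$(\epsilon,\overline\phi)$ of multiplicity $m$ there are $a\in\Z_+$ and
a real $C^\infty$ function $\phi$ with Taylor series $\overline\phi$,
such that the following hold.
\begin{enumerate}
\item For $0\le t\le t_0$ and $|z|\le1$,
\begin{gather*}
f(\epsilon t^N,\phi(t)+t^Kz)=t^aG(t,z),\\
G(t,z)=\sum_{i=0}^{m-2}a_i(t)z^i+z^mw(t,z).
\end{gather*}
The $a_i$ are flat, $w$ is smooth, $w(0,z)$ is a constant $w_0\ne0$,
and neither $w$ nor $\d_z^mG$ vanishes.
\item The half-branch is intact if and only if all the $a_i$ vanish
for small $t>0$.
\item The {\rm horns} parametrized by $0<t\le t_0$, $|z|\le1$ are
disjoint. Near the origin, $|f|\ge|(x,y)|^L$ outside their parts
$|z|<1/2$.
\end{enumerate}
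\end{lemma}

\begin{proof}
Fix $\epsilon$. Choose $C^\infty$ functions $u,\phi_j$ with the Taylor
series in \eqref{puiseux}, with $\phi_j$ real whenever
$\overline\phi_j$ is real. Then
\begin{equation}\label{lift}
f(\epsilon t^N,y)=u(t,y)\prod_j(y-\phi_j(t))^{m_j}+(\text{flat}).
\end{equation}
Let $K$ exceed the orders of all the nonzero series
$\overline\phi_i-\overline\phi_j$ and $\im\overline\phi_j$, for both
signs. For a real root $\phi=\phi_j$, substitute $y=\phi(t)+t^Kz$ with
$|z|\le2$. The $j$-th factor becomes $t^{Km}z^m$. Every other factor
becomes a power of $t$ times a smooth function which is a nonzero
constant on $t=0$. So $f=t^aG$, where $G$ is the sum of $z^mv(t,z)$,
with $v(0,z)=w_0\ne0$, and a function vanishing to infinite order on
$t=0$.

For small $t$ the derivative $\d_z^mG$ does not vanish. Hence
$\d_z^{m-1}G(t,\cdot)$ has a unique zero $\zeta(t)$, which is smooth in
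$t$. It is flat, because $\d_z^{m-1}G(t,0)$ is flat. Replace $\phi$ by
$\phi+t^K\zeta$. Taylor's formula in $z$ now gives (i).

If the $a_i$ vanish, the half-branch is intact. Conversely, a curve as
in the definition of an intact half-branch lies in the horn, and
$\d_z^{m-1}G$ vanishes on it. So it is the curve $z=0$, and the $a_i$
vanish. This proves (ii).

The horns are disjoint by the choice of $K$. Outside their parts
$|z|<1/2$, we have $|y-\phi_j(t)|\ge t^K/2$ for every $j$; for non-real
roots this follows from $|\im\phi_j(t)|\ge t^K$. Also
$|y-\phi_j(t)|\ge|y|/2$ if $|y|\ge Ct$. Thus
$|y-\phi_j(t)|\ge c(t+|y|)^K$, and (iii) follows from \eqref{lift}.
\end{proof}

In a horn, $t^N\le|(x,y)|\le Ct$, and each derivative of $(t,z)$ with
respect to $(x,y)$ is bounded by a power of $1/t$. So (i) and (iii)
give \eqref{mu} with $m$ the largest multiplicity of a real half-branch.
No smaller $m$ works, since on the curve $z=0$ all derivatives of $f$
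of order less than the multiplicity are flat in $t$. This identifies
$\mu_0(f)$ as claimed in Section~2.2.

Fix a cutoff $\kappa\in C_0^\infty((-1,1))$ with $0\le\kappa\le1$ and
$\kappa=1$ on $[-1/2,1/2]$.

\subsection{The lower bound}
Let $\rho$ be finite with $0<\rho\le1/\nu_0(f)$. We show that $f$ is
tempered of depth $\rho$. Shrink $t_0$ so that $G=z^mw$ in the intact
horns. For $\varphi\in C_0^\infty(A_r)$, split $Z_\pm(f,\varphi)$ by
the cutoffs $\kappa(z)$. By Lemma~\ref{horn} (iii), the part away from
the horns is entire, and it is $O(r^{-L\rho}\|\varphi\|_0)$ on compact
subsets of $H_\rho$. A horn contributes
\begin{equation}\label{hornint}
N\int t^{as+N-1+K}\int_{\pm G>0}|G(t,z)|^s\kappa(z)\,
\varphi(\epsilon t^N,\phi(t)+t^Kz)\,dz\,dt,
\end{equation}
where only $cr\le t\le t_0$ occurs.

If the half-branch is broken, then $\rho\le1/m$. By Lemma~\ref{vdc} the
inner integral is holomorphic on $H_\rho$ and $O(\|\varphi\|_0)$ on
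compact subsets, uniformly in $t$. If it is intact, then
$|G|^s=|z|^{ms}|w|^s$. Expand the smooth part of the integrand in $z$
to an order $k>m\rho$. This continues the inner integral to $H_\rho$,
with at most simple poles in $-\frac1m\N$. After these poles are
cleared, it is $O(\|\varphi\|_k)$ on compact subsets, uniformly in $t$.

So $f$ is tempered, with $r_0$ independent of $\rho$ and with the roots
of $e$ in $\bigcup_m-\frac1m\N$, where $m$ runs over the
multiplicities. By Proposition~\ref{origin}, $\m(f,B)\ge1/\nu_0(f)$ for
small $B$, and the poles lie in finitely many arithmetic progressions.
They are negative rational numbers by Theorem~\ref{thmnb}.

\subsection{The upper bound}
Let $m=\nu_0(f)\ge2$, and suppose that $\m(f,B)>1/m$ for some disc $B$
centered at the origin. By Lemma~\ref{baire}, \eqref{bound} holds on a
rectangle $\Omega$ of depth greater than $1/m$. We contradict this in
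the horn of a broken half-branch of multiplicity $m$.

{\it Choice of scales.}
Put $\varrho(t)=\max_i|a_i(t)|^{1/(m-i)}$. Let $t_j$ maximize $\varrho$
on $[0,1/j]$, and put $\varrho_j=\varrho(t_j)$. Then $\varrho_j>0$ by
Lemma~\ref{horn} (ii), and $\varrho_j=O(t_j^l)$ for every $l$. Along a
subsequence, $a_i(t_j)\varrho_j^{i-m}\to\alpha_i$ with
$\max_i|\alpha_i|=1$. The polynomial
\[
P(v)=w_0v^m+\sum_{i=0}^{m-2}\alpha_iv^i
\]
has no root of multiplicity $m$, because it has no term $v^{m-1}$ and is
not a monomial. So $Y(s)=\int_\R|P(v)|^sdv$ is holomorphic in the strip
$-1/(m-1)<\re s<-1/m$, and it is positive for real $s$. Choose
$s_0\in\Omega$ in this strip with $Y(s_0)\ne0$. Put $\sigma=\re s_0$,
and fix $\theta>0$ with
\begin{equation}\label{theta}
m\sigma+1+(2k+4)\theta<0 .
\end{equation}

For large $j$, the interval $I=[t_j-\varrho_j^\theta,t_j]$ lies in
$[t_j/2,t_j]$, and $|a_i|\le\varrho_j^{m-i}$ on it. We use the
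interpolation inequality
\[
\sup_I|a_i'|\le C_l\bigl(|I|^{-1}\sup_I|a_i|
+|I|^{l-1}\sup_I|a_i^{(l)}|\bigr)
\]
with $l\theta\ge m$. It gives $|a_i'|\le C\varrho_j^{m-i-\theta}$ on
$I$. Hence $a_i(t)\varrho_j^{i-m}\to\alpha_i$ uniformly for
$t\in I_j:=[t_j-\varrho_j^{2\theta},t_j]$.

{\it The integral in $z$.}
Uniformly for $t\in I_j$, the functions
$G_{j,t}(v)=\varrho_j^{-m}G(t,\varrho_jv)$ converge to $P$ with all
derivatives on compact sets. For a suitable $R$ they satisfy
$|G_{j,t}(v)|\ge c|v|^m$ when $R\le|v|\le1/\varrho_j$, and
$|v|^{m\sigma}$ is integrable at infinity. Cover $[-R,R]$ by finitely
many compact intervals, on each of which some $P^{(i)}$ with $i\le m-1$
has no zero. By Lemma~\ref{vdc}, the integrals
$\int_{-R}^R|G_{j,t}|^{\sigma'}dv$ are bounded for a fixed $\sigma'$
with $-1/(m-1)<\sigma'<\sigma$. Thus the functions $|G_{j,t}|^{s_0}$
are uniformly integrable, and
\begin{equation}\label{zint}
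\int|G(t,z)|^{s_0}\kappa(z)\,dz=\varrho_j^{ms_0+1}\bigl(Y(s_0)+o(1)\bigr)
\quad\text{uniformly for }t\in I_j .
\end{equation}

{\it The amplitudes.}
Take $\kappa_1\in C_0^\infty((0,1))$ with $\kappa_1\ge0$ and
$\int\kappa_1=1$. Define $\varphi_j\in\D(B)$, for large $j$, in the
coordinates of the horn by
\[
\varphi_j=\kappa_1\bigl((t_j-t)/\varrho_j^{2\theta}\bigr)\,\kappa(z).
\]
Every fixed power of $1/t_j$ is $o(\varrho_j^{-\theta})$. Hence
$\|\varphi_j\|_k\le\varrho_j^{-(2k+1)\theta}$ for large $j$.

For $t\in I_j$ we have $\varrho(t)>0$, and $\d_z^{m-1}G(t,\cdot)$
vanishes only at $z=0$. So all zeros of $G(t,\cdot)$ have order at most
$m-1$. By compactness and Lemma~\ref{vdc}, the integral
$Z(f,\varphi_j)$ converges absolutely on $H_{1/(m-1)}$. It therefore
represents the continuation at $s_0$. By \eqref{zint},
\[
Z(f,\varphi_j)(s_0)=N\,t_j^{as_0+N-1+K}\varrho_j^{2\theta+ms_0+1}
\bigl(Y(s_0)+o(1)\bigr).
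\]
For large $j$ its modulus is at least $\varrho_j^{m\sigma+1+3\theta}$.
So \eqref{bound} gives
$\varrho_j^{m\sigma+1+3\theta}\le M\varrho_j^{-(2k+1)\theta}$, which
contradicts \eqref{theta} as $j\to\infty$.

\subsection{Proofs of Theorem~\ref{thm2} and Corollary~\ref{cor}}
Sections 6.2 and 6.3 give $\m(f,B)=1/\nu_0(f)$ for all small $B$, and
the statement on poles. The natural boundary follows from
Theorem~\ref{thmnb}.

For the corollary, note that a function supported in a horn, of the
form $a(t)\kappa(z)z^i$ with $a$ flat, is a flat $C^\infty$ function of
$(x,y)$. Subtracting $t^a\kappa(z)\sum_ia_i(t)z^i$ in each horn makes
all half-branches intact. Now add $t^ae^{-1/t}\kappa(z)$ in one horn of
multiplicity $m\ge2$. This breaks that half-branch and no other. So
$\nu_0$ takes on $[f]$ exactly the value $0$ and the multiplicities
$m\ge2$. \qed

\section{Oscillation indices and local zeta functions}

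\subsection{Reduction to polynomial phases}
Let $\beta>0$ and $q\in\N$, and let $\chi$ be a spline cutoff of class
$C^k$, $k\ge1$. For $0<\delta<1$ put
\[
h=\delta^q,\qquad D=\lceil q(\beta+1)\rceil,\qquad
\chi_{\alpha,\delta}(x)=x^\alpha\chi(x/\delta)\quad(|\alpha|\le D).
\]
Let $\mathcal P$ be the space of real polynomials of degree at most $D$,
and let $j_pg\in\mathcal P$ be the Taylor polynomial of
$x\mapsto g(p+x)$. Note that $\delta^{D+1}/h\le h^\beta$. For a bounded
Lipschitz function $\Theta$ and small $\delta$, Taylor's formula gives
\begin{equation}\label{one}
\int\Theta\Bigl(\frac{g(p+x)}h\Bigr)\chi_{\alpha,\delta}\,dx
=\int\Theta\Bigl(\frac{j_pg}h\Bigr)\chi_{\alpha,\delta}\,dx+O(h^\beta)
\end{equation}
and
\begin{equation}\label{all}
\begin{split}
\int\Theta\Bigl(\frac gh\Bigr)\varphi\,dx
={}&\sum_{p\in\delta\Z^n}\sum_{|\alpha|\le D}
\frac{\d^\alpha\varphi(p)}{\alpha!}
\int\Theta\Bigl(\frac{j_pg}h\Bigr)\chi_{\alpha,\delta}\,dx\\
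&+O(h^\beta\|\varphi\|_{D+1}).
\end{split}
\end{equation}
Only the $O(\delta^{-n})$ points $p$ in the support of $\varphi$
contribute to the sum. The constants depend on $g$ and $\Theta$ only
through the $C^{D+1}$ norm of $g$ and the Lipschitz and sup norms of
$\Theta$.

Fix an even integer $J\ge\beta+4$. Let $\Psi$ be the $2J$-fold
convolution power of $\frac12 1_{[-1,1]}$, and put $\psi=\Psi^{(J)}$.
Then $\psi$ is even, Lipschitz, piecewise polynomial and supported in
$[-2J,2J]$, and
\[
\widehat\psi(\xi)=(i\xi)^J(\sin\xi/\xi)^{2J}.
\]
By (C2) the functions
\[
F_\alpha(P,\delta)=\int\psi(P(x)/h)\,\chi_{\alpha,\delta}(x)\,dx
\]
are constructible on $\mathcal P\times(0,1)$. We write
$|F|^2=\sum_\alpha F_\alpha^2$.

\subsection{The set of bad jets}
In this subsection and the next, fix $0<\rho<\beta<\infty$ and take
$k=n+1+\lceil\beta\rceil$. Choose $q$ so large that there is an integer
$N$ with
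\begin{equation}\label{qN}
q\rho+n+1\le N\le q\beta-k .
\end{equation}
Put $l=(q+N)(1+\dim\mathcal P)$ and $\Phi=(|F|\delta^{-N})^{2l}$. This
function is constructible. Let $\B$ be the closed set of those
$Q\in\mathcal P$ which have no neighborhood $\mathcal N$ such that
$\Phi$ is integrable on $\mathcal N\times(0,1)$. Put
$d_\B(P)=\min\{1,\operatorname{dist}(P,\B)\}$.

\begin{lemma}\label{good}
If $g(p)\ne0$ or $\beta(g,p)>\beta$, then $j_pg\notin\B$.
\end{lemma}

\begin{proof}
If $g(p)\ne0$, then $F(P,\delta)=0$ for $P$ near $j_pg$ and small
$\delta$. Suppose that $\beta(g,p)>\beta$, so that \eqref{uoi} holds for
$g$ with some number $k'$ of derivatives.

We first replace $k'$ by $k$ in the norm of the amplitude. Let $\varphi$
be of class $C^k$ and supported near $p$. Write
\[
\varphi(x)=(2\pi)^{-n}\int\widehat\varphi(\xi)\,
\kappa(x)e^{ix\cdot\xi}d\xi
\]
with a fixed smooth cutoff $\kappa$. For $|\xi|\le c|\lambda|$, absorb
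$x\cdot\xi/\lambda$ into the perturbation of the phase and apply
\eqref{uoi} to $\kappa$. For $|\xi|>c|\lambda|$, use
$|\widehat\varphi(\xi)|\le C\|\varphi\|_k(1+|\xi|)^{-k}$. This gives the
bound $C|\lambda|^{-\beta}\|\varphi\|_k$, uniformly for small
perturbations.

For $P$ near $j_pg$, the function $G(x)=g(p+x)+(P-j_pg)(x)$ is a small
perturbation of $g(p+x)$ with Taylor polynomial $P$. By Fourier
inversion for $\psi$, for small $\delta$,
\[
\Bigl|\int\psi(G/h)\chi_{\alpha,\delta}\,dx\Bigr|
\le Ch^\beta\delta^{-k}\int|\widehat\psi(\xi)||\xi|^{-\beta}d\xi .
\]
By \eqref{one} and \eqref{qN}, $|F(P,\delta)|\le C\delta^N$. So $\Phi$
is bounded for $P$ near $j_pg$.
\end{proof}

The next lemma is an inequality of \L ojasiewicz type.

\begin{lemma}\label{loj}
The set $\B$ is subanalytic. For each $R>0$ there are
$\theta,\delta_0\in(0,1)$ such that $|F(P,\delta)|\le\delta^{N-1}$
whenever $|P|\le R$, $\delta\le\delta_0$ and $d_\B(P)\ge\delta^\theta$.
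\end{lemma}

\begin{proof}
Let $S$ be the set of $(Q,r)\in\mathcal P\times(0,1)$ such that $\Phi$
is integrable on $\{|P-Q|<r\}\times(0,1)$. Then
\[
\{r<d_\B(Q)\}\subset S\subset\{r\le d_\B(Q)\}.
\]
By (C2), $S$ is the zero set of a constructible function. Take a cell
decomposition for this function as in (C1), and let $S'$ be the union of
the open cells on which it vanishes identically. By analyticity, the
open set $\{r<d_\B(Q)\}$ meets no other open cell. Hence it lies in the
closure of $S'$. It follows that $Q\notin\B$ if and only if $(Q,r)$ lies
in the closure of $S'$ for some $r\in(0,1)$. So $\B$ is subanalytic.

The integral of $\Phi$ over $\{|P|\le R+1,\ d_\B(P)\ge\eta\}\times(0,1)$
is finite for each $\eta>0$, by compactness. By (C2) and (C1) it is
$O(\eta^{-L})$ for some $L\ge1$. Take $\theta=1/(2L)$.

Suppose that $\delta$ is small, $|P|\le R$, $d_\B(P)\ge\delta^\theta$
and $|F(P,\delta)|>\delta^{N-1}$. Consider the set of $(P',\delta')$
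with
\[
|P'-P|\le\delta^{q+N},\qquad\delta-\delta^{q+N}\le\delta'\le\delta .
\]
It has volume $c\delta^l$, and $d_\B(P')\ge\delta^\theta/2$ on it. On
this set $F$ has Lipschitz constant $O(\delta^{-q})$. Hence
$|F|\ge\delta^{N-1}/2$ and $\Phi\ge(2\delta)^{-2l}$ there. We obtain
$c'\delta^{-l}\le C\delta^{-1/2}$, which is false for small $\delta$.
\end{proof}

\subsection{From jets to local zeta functions}

\begin{proposition}\label{direct}
Suppose that, for some $L$,
\begin{equation}\label{jet}
d_\B(j_pf)\ge|p|^L\quad\text{for all small }p\ne0 .
\end{equation}
Then $f$ is tempered of depth $\rho$, with $e(s)=(s+1)\cdots(s+J)$.
\end{proposition}

\begin{proof}
Let $\theta$ be given by Lemma~\ref{loj} for $R=1+\sup_p|j_pf|$, where
$p$ runs over a small ball. For $a\ge2J+1$, small $r$ and
$\varphi\in C_0^\infty(A_r)$, put
\[
W_\pm(h)=\int\psi(f/h\mp a)\,\varphi\,dx .
\]
The integrals on the right of \eqref{all} are now
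$F_\alpha(j_pf\mp ah,\delta)$ with $p\in A_r$. If
$\delta\le c_ar^{L/\theta}$ with $c_a>0$ small, then \eqref{jet} gives
$d_\B(j_pf\mp ah)\ge\delta^\theta$. By Lemma~\ref{loj} and \eqref{qN},
\[
|W_\pm(h)|\le C(\delta^{N-1-n}+h^\beta)\|\varphi\|_{D+1}
\le Ch^\rho\|\varphi\|_{D+1}.
\]
For larger $h$ use $|W_\pm(h)|\le C\|\varphi\|_0$. Thus, for all $h>0$,
\[
|W_\pm(h)|\le C_a\,r^{-\rho qL/\theta}h^\rho\|\varphi\|_{D+1},
\]
and $W_\pm(h)=0$ for $h>\sup|f|$. For $\re s>0$, Fubini's theorem and
$J$ integrations by parts give
\begin{align*}
\int_0^\infty W_\pm(h)h^{s-1}dh
&=Z_\pm(f,\varphi)(s)\int\psi(v)(a+v)^{-s-1}dv\\
&=e(s)Z_\pm(f,\varphi)(s)\int\Psi(v)(a+v)^{-s-1-J}dv .
\end{align*}
The left side is holomorphic on $H_\rho$ and satisfies the bound of
Definition~\ref{temp}. The last integral is $a^{-s-1-J}(1+o(1))$ as
$a\to\infty$, locally uniformly in $s$. So, for a suitable $a$, it has
no zero on a given compact convex subset of $H_\rho$. This proves the
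proposition.
\end{proof}

\subsection{From local zeta functions to oscillation indices}

\begin{proposition}\label{converse}
Let $g(p_0)=0$, and let $\Omega$ be a rectangle of depth $\beta$.
Suppose that there are a neighborhood $V$ of $p_0$ and constants
$k,M,\eta>0$ such that $Z(g+g_1,\varphi)$ extends holomorphically to
$\Omega$ with
\[
\sup_\Omega|Z(g+g_1,\varphi)|\le M\|\varphi\|_k
\]
for all $\varphi\in C_0^\infty(V)$ and all real
$g_1\in C_0^\infty(\R^n)$ with $\|g_1\|_k<\eta$. Then
$\beta(g,p_0)\ge\beta$.
\end{proposition}

\begin{proof}
Write $G=g+g_1$. Take $V$ bounded. If $\eta_1$ is small,
$\|g_1\|_k<\eta_1$ and $|c|\le3\eta_1$, the hypothesis applies to $G-c$.
Shrink $V$ so that $|g|\le\eta_1$ on $V$. Then $|G-c|\ge\eta_1$ on $V$
for $|c|>3\eta_1$. Hence
\begin{equation}\label{allc}
\sup_\Omega|Z(G-c,\varphi)|\le C(1+|c|)\|\varphi\|_k
\qquad(c\in\R).
\end{equation}
By Vitali's theorem, $Z(G-c,\varphi)(s)$ is continuous in $c$ for
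$s\in\Omega$.

For $-1<\re s<0$, the Fourier transform of $|t|^s$ is
$\gamma(s)|\xi|^{-s-1}$, where $\gamma(s)=-2\sin(\pi s/2)\Gamma(s+1)$.
This factor is holomorphic and nonzero off the real axis. For non-real
$s$ with $-\max(\beta,1)<\re s<1$, define $\psi_s$ by
\[
\widehat\psi_s(\xi)=\gamma(s)^{-1}|\xi|^{s+1}\widehat\psi(\xi).
\]
Since $J\ge\beta+4$, this function and its first three derivatives are
integrable. So $\psi_s(c)=O((1+|c|)^{-3})$ locally uniformly in $s$, and
$\psi_s(c)$ is holomorphic in $s$. The identity
$\int|t-c|^s\psi_s(c)\,dc=\psi(t)$ holds for $-1<\re s<0$, and hence for
$-1<\re s<1$ by analytic continuation. Therefore
\[
\int\psi\Bigl(\frac{G-c_0}h\Bigr)\varphi\,dx
=h^{-s}\int Z(G-c_0-hc,\varphi)(s)\,\psi_s(c)\,dc
\]
for $s\in\Omega\cap H_0$. By \eqref{allc} the identity extends to all
$s\in\Omega$. For $h\le1$ the left side vanishes unless $c_0$ is
bounded. Taking $\re s=-\beta'$ with $0<\beta'<\beta$, we obtain
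\begin{equation}\label{wave}
\Bigl|\int\psi\Bigl(\frac{G-c_0}h\Bigr)\varphi\,dx\Bigr|
\le Ch^{\beta'}\|\varphi\|_k\qquad(c_0\in\R,\ 0<h\le1).
\end{equation}
By mollification this also holds for amplitudes of class $C^k$.

Now use Section~7.1 with any $q$, with $h=1/\lambda$ for large
$\lambda$, and with $\|g_1\|_{\max(k,D+1)}<\eta_1$. For $p$ in a smaller
neighborhood $V'$ of $p_0$, put $w(c)=F_\alpha(j_pG-ch,\delta)$. This
function is continuous and compactly supported. By \eqref{one} and
\eqref{wave}, $\sup|w|\le Ch^{\beta'}\delta^{-k}$. By (C3), the total
variation of $w$ is at most $C\sup|w|$, with $C$ independent of $p$,
$G$ and $\delta$. Moreover $\widehat\psi(1)\ne0$, and
\[
\widehat\psi(1)\int e^{i\lambda j_pG}\chi_{\alpha,\delta}\,dx
=\int w(c)e^{ic}dc .
\]
The right side is bounded by the total variation of $w$. So \eqref{all}
with $\Theta(t)=e^{it}$ gives
\[
\Bigl|\int e^{i\lambda G}\varphi\,dx\Bigr|
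\le C\lambda^{-\beta'+(n+k)/q}\|\varphi\|_{D+1}
\qquad(\varphi\in C_0^\infty(V')).
\]
Negative $\lambda$ are handled by conjugation, and bounded $\lambda$ are
trivial. Hence $\beta(g,p_0)\ge\beta'-(n+k)/q$. Let $q\to\infty$ and
$\beta'\to\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thmn}}

{\it Comparison with $\mu_0(f)$.}
Let $g\in[f]$, and let $p\ne0$ be a zero of $g$ near the origin. By
\eqref{mu}, some derivative of $g$ of order $m$, with
$1\le m\le\mu_0(f)$, is nonzero at $p$. The multidimensional van der
Corput estimate \cite[Chapter VIII, Proposition 5]{Ste93} is uniform for
phases bounded in $C^{m+1}$. It gives $\beta(g,p)\ge1/m$. If $m=1$,
integration by parts gives $\beta(g,p)=\infty$. Thus
$\beta_0(f)\ge1/\mu_0(f)$, and $\beta_0(f)=\infty$ if $\mu_0(f)\le1$.

If $\mu_0(f)\ge2$, there are $p_j\to0$ with
$|f(p_j)|+|\nabla f(p_j)|<|p_j|^j$. By Lemma~\ref{patch}, some
$g\in[f]$ has a critical zero at infinitely many $p_j$. Adding a small
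quadratic form makes such a point nondegenerate, so
$\beta(g,p_j)\le n/2$ by stationary phase. Hence $\beta_0(f)\le n/2$.

\smallskip
{\it Proof of} (i).
Let $0<\rho<\beta<\beta_0(f)$, and let $\B$ be as in Section~7.2. We
claim that \eqref{jet} holds. Otherwise there are nonzero $p_j\to0$ and
$Q_j\in\B$ with $|j_{p_j}f-Q_j|\le|p_j|^j$. By Lemma~\ref{patch}, some
$g\in[f]$ has $j_{p_j}g=Q_j$ for infinitely many $j$. By
Lemma~\ref{good}, $g(p_j)=0$ and $\beta(g,p_j)\le\beta$ for these $j$.
Then $\beta_0(f)\le\beta$, a contradiction.

By Propositions~\ref{direct} and~\ref{origin}, $Z(f,\varphi)$ is
meromorphic on $H_\rho$ when $\varphi$ has small support. Its poles have
the form $s_0-j$, where $j\in\Z_+$ and $s_0$ is $-1$ or a root of $b_f$.
These progressions do not depend on $\rho$. By Theorem~\ref{thmnb} only
their negative rational points can be poles. This proves (i). Since
$\beta_0$ is constant on $[f]$, it also gives
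$\check\m_0(f)\ge\beta_0(f)$.

\smallskip
{\it Proof of} (ii).
The set $\mathcal X$ is a closed affine subspace of $C^\infty(B_0)$, so
it is a Baire space. The set of $g\in\mathcal X$ with no critical zero
in $B_0\cap\{|x|\ge1/j\}$ is open. It is dense by Sard's theorem: add a
small multiple of a function which is $1$ on this set and $0$ near the
origin. So a residual set of $g$ have no critical zero except possibly
the origin. For these $g$, amplitudes vanishing near the origin give
functions meromorphic on $\C$. Thus $\m(g,B)=\m_0(g)\ge\beta_0(f)$ for
every smaller concentric ball $B$.

It remains to show that $\{g\in\mathcal X:\m_0(g)>\beta_0(f)\}$ is
meagre when $\beta_0(f)<\infty$. By Lemma~\ref{baire}, this set is
covered by countably many sets
\[
\mathcal E=\{g\in\mathcal X:\ \eqref{bound}\text{ holds for }g\}.
\]
Here $B$ is a smaller concentric ball of rational radius, $k,M\in\N$,
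and $\Omega$ is a rational rectangle of depth $\beta>\beta_0(f)$. Each
$\mathcal E$ is closed, by Montel's theorem.

Suppose that $g_0$ is an interior point of $\mathcal E$. Choose
$g^*\in[f]$ with $\beta^*(g^*)<\beta$, and let $\kappa$ be a cutoff
equal to $1$ near the origin. Since $g^*-g_0$ is flat, the functions
\[
g=g_0+\kappa(x/r)(g^*-g_0)
\]
tend to $g_0$ in $\mathcal X$ as $r\to0$. For small $r$, $g$ is an
interior point of $\mathcal E$ and agrees with $g^*$ near the origin.
So $g$ has a zero $p_0\ne0$ in the interior of $B$ with
$\beta(g,p_0)<\beta$. A small perturbation of $g$, cut off to a
neighborhood of $p_0$ that avoids the origin, stays in $\mathcal E$.
Hence Proposition~\ref{converse} applies, after increasing $k$ if
necessary. It gives $\beta(g,p_0)\ge\beta$, a contradiction. This proves
(ii), and with it $\check\m_0(f)=\beta_0(f)$.

\smallskip
{\it Proof of} (iii).
Clearly $\beta_0(f)\le\beta^*(f)$. Let $0<\rho<\beta<\beta^*(f)$. By
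Lemma~\ref{good}, $d_\B(j_pf)>0$ for small $p\ne0$. Since $f$ is
analytic, this function of $p$ is continuous and subanalytic on a small
ball, by Lemma~\ref{loj}. The \L ojasiewicz inequality gives
\eqref{jet} for $f$. It then holds for every $g\in[f]$, with a larger
$L$, because $j_pg-j_pf$ is flat in $p$. By
Propositions~\ref{direct} and~\ref{origin},
$\rho\le\check\m_0(f)=\beta_0(f)$. \qed

\section{Some comments}

\subsection{Flat perturbations of monomials}
Let
\[
f(x,y)=x^ay^b+x^ay^{b-q}e^{-1/|x|^p},\qquad
a\ge0,\quad b\ge2,\quad 1\le q\le b,\quad p>0 .
\]
The halves of the $y$-axis, which are half-branches when $a>0$, are
intact. At points with $x\ne0$ the order of vanishing of $f$ is less
than $b$, so the halves of the $x$-axis are broken. By
Theorem~\ref{thm2}, $\m_0(f)=1/b$. This recovers the values found in
\cite{KaN19} and \cite[Corollary 3.2]{Nos22}, and it covers the case
$a=b$ left open in \cite[Remark 3.3]{Nos22}. For generic amplitudes the
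singularity at $s=-1/b$ is not isolated, which answers
\cite[Question 4]{Nos22} for such amplitudes.

\subsection{Continuation to a slit plane}
The preprint \cite{KMN26} asks when $Z(f,\varphi)$ continues to the
plane slit along the negative real axis. Its Theorem~1.2 asserts such a
continuation, for all amplitudes of small support, for a class of
functions of one variable containing $f(x)=e^{-1/|x|}$. That assertion
is incompatible with Theorem~\ref{thmnb}, and the following direct
example shows that it does not hold as stated.

Let $\varphi(x)=e^{-1/\sqrt x}\cos(1/x)$ for small $x>0$, let
$\varphi(x)=0$ for $x\le0$, and cut $\varphi$ off smoothly. Up to an
entire function,
\[
Z(f,\varphi)(s)=\tfrac12\bigl(Y(s+i)+Y(s-i)\bigr),\qquad
Y(s)=\int_1^\infty e^{-su-\sqrt u}\,u^{-2}du .
\]
Rotating the path of integration shows that $Y$ is holomorphic off
$(-\infty,0]$. By Landau's theorem it is singular at $0$. Hence
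$Z(f,\varphi)$ is singular at $s=\pm i$. In the proof in \cite{KMN26},
the polynomial approximating the amplitude depends on the order $k$ of
a derivative, but it is treated as fixed when $k\to\infty$.

\subsection{Three or more variables}
For $n\ge3$ we have determined the best half-plane for each Taylor
series, and the exact half-plane for generic functions with that Taylor
series. We have not found an analogue of the formula
$\m_0(f)=1/\nu_0(f)$ for each individual $f$. By Theorem~\ref{thmnb},
such a formula would again locate a natural boundary.

\end{document}
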